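# Sharp asymptotics for the disconnection of a discrete cylinder by a strongly biased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_N^{\rm disc}$ be the time at which the trace of a random walk with vertical drift $\Delta$ disconnects the cylinder $(\mathbb Z/N\mathbb Z)^d\times\mathbb Z$, $d\ge2$. We prove that $\log T_N^{\rm disc}\sim u_*N^d\Delta/(d+1)$ whenever $\Delta\to0$ and $N^d\Delta/\log N\to\infty$, where $u_*$ is the critical level of random interlacements on $\mathbb Z^{d+1}$. For $\Delta=N^{-d\alpha}$ this covers every $\alpha\in(0,1)$, and settles the range $\alpha\le1/d$ left open by Windisch and by Li, Liu and Wang. We also show that $T_N^{\rm disc}$ divided by its mean converges to an exponential law.

## 1. Introduction

A walker is pushed along a beam and erodes every site it steps on. If the push is strong, the beam is cut only when the walker happens to linger at one height for an unusually long time. We determine the exponential rate of the waiting time for this event, and its limit law.

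The beam is the discrete cylinder

$$E=\mathbb T_N^d\times\mathbb Z,\qquad \mathbb T_N^d=(\mathbb Z/N\mathbb Z)^d,\qquad d\ge2 .$$

We write $z(x)$ for the height (the last coordinate) of $x\in E$. Under $P_x^\Delta$, $0\le\Delta<1$, the walk $(X_n)_{n\ge0}$ starts at $x$ and jumps from $y$ to a neighbor $y'$ with probability

$$p(y,y')=\frac{1+\Delta\,(z(y')-z(y))}{2d+2}. \tag{1.1}$$

A finite set *disconnects* $E$ if it meets every nearest-neighbor path from sufficiently low to sufficiently high levels. We study

$$T=T_N^{\rm disc}=\inf\{n\ge0: X([0,n])\text{ disconnects }E\}. \tag{1.2}$$

Dembo and Sznitman [1] proved that $T=N^{2d+o(1)}$ when $\Delta=0$, and Sznitman [8] related the problem to random interlacements. Windisch [12] introduced the drift $\Delta=N^{-d\alpha}$. For $d\ge3$ he showed that the order $N^{2d+o(1)}$ persists if $\alpha>1$, while for $\alpha<1$, with high probability,

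$$\exp\{N^{d(1-\alpha-\varphi(\alpha))-\varepsilon}\}\le T\le\exp\{N^{d(1-\alpha)+\varepsilon}\}, \tag{1.3}$$

with an explicit $\varphi(\alpha)>0$. He asked whether $\varphi$ can be removed.

Li, Liu and Wang [6] found the limit law of $T/N^{2d}$ for $\alpha\ge1$. For $1/d<\alpha<1$ they proved that $N^{-d(1-\alpha)}\log T\to u_*/(d+1)$, where $u_*$ is the percolation threshold of the vacant set of random interlacements on $\mathbb Z^{d+1}$. They note that their framework gives no improvement on [12] when $\alpha\le1/d$. In that range even the exponent of $\log T$ has remained unknown. Our main result removes the restriction.

**Theorem 1.1** ($d\ge2$, $\eta>0$). *There is $c_0=c_0(\eta)>0$ such that, whenever $N\ge2$ and $c_0^{-1}N^{-d}\log N\le\Delta\le c_0$,*

$$P_0^\Delta\Big[\Big|\frac{\log T_N^{\rm disc}}{N^d\Delta}-\frac{u_*}{d+1}\Big|>\eta\Big]\le\exp\{-\eta N^d\Delta/2\}. \tag{1.4}$$

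In particular, for $\Delta=N^{-d\alpha}$,

$$\frac{\log T_N^{\rm disc}}{N^{d(1-\alpha)}}\longrightarrow\frac{u_*}{d+1}\quad\text{in probability, for every }\alpha\in(0,1). \tag{1.5}$$

So (1.3) holds with $\varphi\equiv0$, for $d=2$ as well. The theorem also applies to drifts that vanish arbitrarily slowly, and to small fixed drifts. Some lower bound on $N^d\Delta$ of order $\log N$ is necessary, because $T\ge N^d-1$. Our second result describes the fluctuations.

**Theorem 1.2** ($d\ge2$). *Along any sequence of pairs $(N,\Delta)$, $N\ge2$, such that*

$$\Delta\to0\qquad\text{and}\qquad N^d\Delta/\log N\to\infty, \tag{1.6}$$

*one has $\log E_0^\Delta[T]\sim u_*N^d\Delta/(d+1)$, and $T/E_0^\Delta[T]$ converges in law to an exponential variable of mean one.*

Here are the ideas of the proof. The cheapest way to disconnect $E$ is to accumulate local time $u_*e^{-2\Delta|z|}$ around some level, and this has probability about $\exp\{-u_*N^d\Delta/(d+1)\}$. For the upper bound on $T$, we produce this profile with a tilted walk, as Li [5] did on the lattice. When $\Delta\gg1/N$, the walk does not mix horizontally on the time scale $\Delta^{-2}$. We therefore build the barrier in patches of width comparable to $1/\Delta$, one after the other.

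The lower bound uses two widely separated scales. We divide the cylinder into columns of width $W$, chosen so that $W^d\Delta$ is only slightly larger than $\log(1/\Delta)$. In each column we inspect just one box, whose side $L$ is a power of $\log(1/\Delta)$. This choice has three consequences.

- The excursions in such small and distant boxes have a joint law dominated by that of independent interlacement trajectories, up to a factor 2 per box (Lemma 2.2). No coupling is needed.
- Overloading one small box already costs as much as overloading its entire column (Lemma 2.4).
- The blocking boxes form a connected surface, so locating them costs an entropy $O(\log(1/\Delta))$ per column, whatever the value of $N$ (Section 4).

Several tools come from earlier work. Defining good boxes through their first excursions, and measuring excursions by the equilibrium measure, are ideas of Sznitman [10]. They are also used in [6], as is the device of prolonging the biased walk by an auxiliary one. The parity argument in Lemma 4.3 follows Timár [11]. Like [6], we rely on the sharpness theorem of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira [3]. We use no result of [6].

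One question is not answered here: whether $N^{-d}\log T$ converges for fixed $\Delta$. Theorem 1.1 shows only that its limit points are $(1+o(1))u_*\Delta/(d+1)$ as $\Delta\to0$.

*Organization of the article.* Section 2 contains the notation and three local estimates. Section 3 proves the upper bound. Section 4 reduces the lower bound to a large deviations estimate, which is proved in Section 5 together with Theorem 1.1. Section 6 proves Theorem 1.2.

*Constants.* From now on $(N,\Delta)$ runs along a sequence satisfying (1.6), and $\varepsilon\in(0,1/20]$ is fixed. Asymptotic notation refers to this sequence, and inequalities are asserted for all terms far enough along it. Positive constants $c,C$ depend only on $d$ and may change from line to line, while numbered constants are fixed. Any further dependence is displayed, as in $c(\varepsilon)$.

## 2. Definitions, notation and three useful estimates

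Put $D=d+1$ and $\ell=1/\Delta$, so that $\ell\to\infty$ and $\ell\le N^d$. Closed balls in the sup-distance are denoted by $B_\infty(x,r)$. We write $H_A$ for the entrance time of $A$, $\tilde H_A$ for the first time $n\ge1$ in $A$, and $\tau_A$ for the exit time. The process $\bar X$ is the walk $X$ run with independent exponential holding times of mean one. We use the same symbols for its stopping times, and for walks on $\mathbb Z^D$.

Let $\rho=(1-\Delta^2)^{1/2}$, and define $\theta\le2\Delta$ by $e^{\pm\theta}\rho=1\pm\Delta$. As in Lemma 2.1 of [12], a finite path $\gamma$ from $y$ to $y'$ with $j$ vertical steps satisfies

$$P_y^\Delta[\gamma]=\rho^{\,j}e^{\theta(z(y')-z(y))}P_y^0[\gamma]. \tag{2.1}$$

For finite $B\subset\mathbb Z^D$, set $e_B(w)=P_w^0[\tilde H_B=\infty]1_B(w)$ and $\operatorname{cap}(B)=\sum_we_B(w)$. Let $\nu$ be the law of $X([0,\infty))\cap B$ for simple random walk started from $e_B/\operatorname{cap}(B)$. The vacant sets $\mathcal V^u$ of random interlacements [9] can be represented in $B$, jointly in $u\ge0$, as

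$$\mathcal V^u\cap B=\mathcal V_{\Pi(u)},\qquad\text{where }\ \mathcal V_n=B\setminus(S_1\cup\dots\cup S_n). \tag{2.2}$$

Here the $S_i$ are independent with law $\nu$, and $\Pi$ is an independent Poisson process of rate $\operatorname{cap}(B)$. The threshold $u_*$ for the existence of an infinite component of $\mathcal V^u$ lies in $(0,\infty)$; see [7], [9].

**Theorem 2.1** ([3], Theorem 1.2). *There is $c_1\in(0,1/2]$, depending only on the dimension, such that for $r\ge1$ each of the following statements fails with probability at most $C\exp\{-r^{c_1}\}$. Here $C$ may depend on the levels involved.*

1. *For $u>u_*$: no path in $\mathcal V^u$ joins $0$ to a point at sup-distance $r$.*
2. *For $0<u<u_*$: the set $\mathcal V^u\cap B_\infty(0,r)$ has a component of diameter at least $r/5$.*
3. *For $0<v<u<u_*$: any two components of $\mathcal V^u\cap B_\infty(0,r)$ of diameter at least $r/10$ are connected in $\mathcal V^v\cap B_\infty(0,2r)$.*

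We now choose the scales. Let

$$L=\lceil(\log\ell)^{3/c_1}\rceil,\qquad M=\lceil\ell/\varepsilon\rceil,\qquad k=1\vee\lfloor N(\ell\log^2\ell)^{-1/d}\rfloor,$$

and let $W$ be the largest multiple of $8L$ not exceeding $N/k$. There will be $m=k^d$ columns. We set $\beta=W^d\Delta$. Then (1.6) gives

$$\tfrac12\ell^{1/d}\le W\le\ell^{1/2+o(1)},\qquad\log\ell\ll\beta\ll L^{c_1},\qquad m\beta\sim N^d\Delta. \tag{2.3}$$

Indeed, $\beta$ lies between $(1-o(1))(N^d\Delta\wedge\log^2\ell)$ and $2^d\log^2\ell$, and $\log\ell\le d\log N$.

To each $x\in E$ we attach the nested boxes

$$B_x=B_\infty(x,4L),\quad U_x=B_\infty(x,W/4),\quad Q_x=x+[-\tfrac W2,\tfrac W2)^d\times[-M,M].$$

As $W\le N$, they can be identified with boxes of $\mathbb Z^D$. Write $B=B_0$, $U=U_0$ and $\kappa=\operatorname{cap}(B)$. From now on $\nu$ refers to this $B$. For $\delta\in\{0,\Delta\}$ put

$$e^\delta(w)=P_w^\delta[\tilde H_B>\tau_U]1_B(w),\qquad\bar e=e^0\Big/\sum_we^0(w),$$

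and denote the translates of these functions to $x$ by $e_x^\delta$ and $\bar e_x$.

We use the following standard facts on simple random walk (see [4], Chapters 1 and 2). One has $cL^{d-1}\le\kappa\le CL^{d-1}$. On the inner boundary of $B$, $e_B\ge c/L$. A walk on $\mathbb Z^D$ started outside $U$ hits $B$ with probability at most $CL/W$. The last fact and (2.1) give

$$e_B\le e^0\le(1+CL/W)e_B,\qquad e^0\ge\kappa\bar e,\qquad e^\Delta\le(1+o(1))\kappa\bar e. \tag{2.4}$$

Also, the Poisson tail bound shows that, for $u\le2u_*$,

$$P\big[|\Pi(u)-u\kappa|\ge\varepsilon u_*\kappa/2\big]\le\exp\{-L^{c_1}\}. \tag{2.5}$$

Call a nearest-neighbor process on $E$ *regular at $x$* if, during each sojourn in $U_x$, it moves as the walk $\bar X$ with a drift $\delta\in\{0,\Delta\}$ determined by the past at the start of the sojourn. An *excursion at $x$* runs from a return to $B_x$ to the next exit from $U_x$. Excursions are counted from the first time the process is outside $U_x$. Let $S_j^x\subseteq B$ be the set of points of $B_x$ visited by the $j$th excursion, translated by $-x$.

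**Lemma 2.2** ($n\le L^d$). *Let $\mathcal C\subset E$ be a finite set such that the $U_x$, $x\in\mathcal C$, are disjoint. Consider a process which is regular at every $x\in\mathcal C$ and makes infinitely many excursions there. For any set $\mathcal A$ of $n$-tuples of subsets of $B$,*

$$P\big[(S_1^x,\dots,S_n^x)\in\mathcal A\text{ for all }x\in\mathcal C\big]\le\big(2\nu^{\otimes n}(\mathcal A)\big)^{|\mathcal C|}. \tag{2.6}$$

*Proof.* Put $\omega=\ell^{-1/(2d)}$. We first show that, for $|y|_\infty=W/8$, $\delta\in\{0,\Delta\}$ and nonempty $S\subseteq B$,

$$P_y^\delta\big[X([0,\tau_U])\cap B=S\big]\le(1+\omega)\,\nu(S)\,P_y^\delta[H_B<\tau_U]. \tag{2.7}$$

Let $G$ be the Green function of simple random walk killed outside $U$. For $w\in B$, reversal of paths gives

$$a(w):=P_y^0[H_B<\tau_U,\,X_{H_B}=w]=G(w,y)-E_w^0\big[\tilde H_B<\tau_U,\ G(X_{\tilde H_B},y)\big].$$

The function $G(\cdot,y)$ is positive and harmonic in $B_\infty(0,W/8-1)$. By the Harnack inequality and the gradient estimate ([4], Section 1.7), it equals $(1+O(L/W))G(0,y)$ on $B$. Hence $a(w)=G(0,y)(e^0(w)+O(L/W))$. Both $a$ and $e_B$ are supported on the inner boundary of $B$, so (2.4) yields

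$$a(w)=(1+O(L^2/W))\,G(0,y)\,e_B(w).$$

After leaving $U$, the walk on $\mathbb Z^D$ avoids $B$ forever with probability at least $1-CL/W$. Therefore

$$P_w^0[X([0,\tau_U])\cap B=S]\le(1+CL/W)\,P_w^0[X([0,\infty))\cap B=S].$$

The last two displays prove (2.7) for $\delta=0$, with $CL^2/W$ in place of $\omega$. The first of them also gives $P_y^0[H_B<\tau_U]\ge cG(0,y)\ge cW^{1-d}$.

For $\delta=\Delta$, (2.1) bounds the left side of (2.7) by $e^{\theta W}$ times its value for $\delta=0$. It also gives

$$P_y^\Delta[H_B<\tau_U]\ge e^{-\theta W}\rho^{W^3}\big(P_y^0[H_B<\tau_U]-P_y^0[\tau_U>W^3]\big),$$

where $P_y^0[\tau_U>W^3]\le Ce^{-cW}$. By (2.3), the quantities $L^2/W$, $\theta W$ and $\Delta^2W^3$ are all $o(\omega)$. This proves (2.7).

Now fix target sets $A_j^x$, for $x\in\mathcal C$ and $j\le n$. By (2.7), we may assume that they all have positive $\nu$-measure. An *attempt* at $x$ runs from an entrance into $B_\infty(x,W/8)$, coming from outside $U_x$, to the next exit from $U_x$. The attempts that hit $B_x$ correspond exactly to the excursions at $x$.

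List the attempts at all sites of $\mathcal C$ chronologically; they do not overlap in time. If an attempt contains the $j$th excursion at $x$, with $j\le n$, give it the weight

$$\frac{1\{S_j^x=A_j^x\}}{(1+\omega)\nu(A_j^x)}.$$

Give every other attempt the weight 1. By (2.7), each weight has conditional expectation at most 1, given the past at the start of its attempt. The running product of the weights is thus a nonnegative supermartingale. Fatou's lemma gives

$$P[S_j^x=A_j^x\text{ for all }x,j]\le\prod_{x,j}(1+\omega)\nu(A_j^x).$$

Sum over the targets and use $(1+\omega)^{L^d}\le2$. ∎

The next lemma is a variant of Lemma 1.1 of [10].

**Lemma 2.3** ($\delta\in\{0,\Delta\}$, $w\in B$). *Under $P_w^\delta$, the variable $\int_0^{\tau_U}e^\delta(\bar X_s)\,ds$ is exponential with mean one.*

*Proof.* Let $G^\delta$ be the Green function of the walk with drift $\delta$ killed outside $U$. Decomposing according to the last visit to $B$ gives $\sum_{w'}G^\delta(w,w')e^\delta(w')=1$ for all $w\in B$. By Kac's moment formula, the $j$th moment of the variable is therefore $j!$. ∎

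The third estimate produces the sharp constant. For $A\subseteq E$ put

$$\mathcal D_A(f)=\sum_{\{a,b\}\subseteq A,\ a\sim b}(f(a)-f(b))^2+\Delta^2\sum_{a\in A}f(a)^2 .$$

**Lemma 2.4** ($x\in E$). *For every $f:Q_x\to\mathbb R$,*

$$\sum_w\bar e_x(w)f(w)^2\le\frac{1+2\varepsilon}{2\beta}\,\mathcal D_{Q_x}(f). \tag{2.8}$$

*Proof.* Take $x=0$, and let $\bar f$ be the average of $f$ over the cube $K=[-W/2,W/2)^D$. We bound $\bar f$ and $f-\bar f$ separately.

For real numbers $a,b$,

$$|a^2-b^2|\le\Delta^{-1}(a-b)^2+\tfrac\Delta2(a^2+b^2).$$

Let $J=M-W$ and $\phi:[-J,J]\to\mathbb R$. Sum this inequality along the segments from $0$ to $i$ and from $0$ to $-i$, and then average over $1\le i\le J$. This gives

$$2\phi(0)^2\le\frac1\Delta\sum_{-J\le j<J}(\phi(j+1)-\phi(j))^2+\Big(\Delta+\frac1J\Big)\sum_{|j|\le J}\phi(j)^2 .$$

Apply this on the vertical segment centered at each point of $K$, and average over $K$. Since $1/(\Delta J)\le\varepsilon+o(1)$, we obtain

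$$\bar f^{\,2}\le\frac{1+\varepsilon+o(1)}{2W^d\Delta}\,\mathcal D_{Q_0}(f). \tag{2.9}$$

Next let $\psi(w)=P_w^0[H_B<\tau_U]$. This function equals 1 on $B$ and is positive on $U$. Moreover $(I-P)\psi=e^0$ on $U$, where $P$ is the transition operator of simple random walk. If $h$ vanishes outside $U$, then for every edge

$$(h(a)-h(b))^2\ge\Big(\frac{h(a)^2}{\psi(a)}-\frac{h(b)^2}{\psi(b)}\Big)(\psi(a)-\psi(b)),$$

with the convention $0/0=0$. Summing over the edges gives

$$\sum_w e^0(w)h(w)^2\le\frac1{2D}\sum_{\text{edges}}(h(a)-h(b))^2 .$$

Take $h=\chi\cdot(f-\bar f)$, where $\chi$ is a $[0,1]$-valued cutoff which equals 1 on $B$, vanishes outside $U$, and has gradient at most $C/W$. The Poincaré inequality on $K$ bounds the right side by $C\mathcal D_K(f)$. Using (2.4) and (2.3), we get

$$\sum_w\bar e(w)(f(w)-\bar f)^2\le C\kappa^{-1}\mathcal D_{Q_0}(f)=o(1/\beta)\,\mathcal D_{Q_0}(f).$$

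Combine this with (2.9) by the triangle inequality in $L^2(\bar e)$. ∎

## 3. Upper bounds

This section proves the following bound on the mean of $T$.

**Theorem 3.1** ($d\ge2$). $\ E_0^\Delta[T]\le\exp\{(1+C\varepsilon)u_*N^d\Delta/D\}$.

Say that a set *seals* $x$ if it meets every path from $x$ to a point at sup-distance $L$ from $x$. A set that seals all points of $\mathbb T_N^d\times\{0\}$ disconnects $E$. We first seal a patch $\Gamma=[0,R)^d\times\{0\}$, and distinguish two cases.

- *Case A:* $N<\varepsilon^{-3}\ell$. Put $R=N$ and $g\equiv1$ on $\mathbb Z/N\mathbb Z$.
- *Case B:* $N\ge\varepsilon^{-3}\ell$. Put $R=\lceil\varepsilon^{-2}\ell\rceil$ and $g(j)=\big(1-\operatorname{dist}(j,[-W,R+W])/M\big)_+$. The support of $g$ has at most $(1+3\varepsilon)R<N$ points, so $g$ can be viewed as a function on $\mathbb Z/N\mathbb Z$.

In both cases define

$$\phi(z)=\frac{\big(e^{-\Delta(|z|-W)_+}-e^{-2/\varepsilon}\big)_+}{1-e^{-2/\varepsilon}},\qquad f(y,z)=\phi(z)\prod_{i=1}^dg(y_i).$$

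Let $F=\{f>0\}$ and $\|f\|^2=\sum f^2$. The set $F$ is a product of intervals or cycles, each with at most $C(\varepsilon)\ell$ points. For $x\in\Gamma$ we have $f=1$ on $U_x$ and on its outer boundary, and $f\ge c(\varepsilon)$ on $Q_x$.

Summing geometric series and using $W=o(\ell)$, we find

$$\sum_z\phi(z)^2\le(1+\varepsilon)\ell,\qquad\sum_z(\phi(z+1)-\phi(z))^2\le(1+\varepsilon)\Delta .$$

Also $\sum g^2\le(1+3\varepsilon)R$. In Case B the horizontal edges contribute at most $CR^{d-1}\ell/M\le C\varepsilon R^d\Delta$ to $\mathcal D_E(f)$, and in Case A they contribute nothing. Hence

$$\mathcal D_E(f)\le2(1+C\varepsilon)R^d\Delta,\qquad c(\varepsilon)\beta\ell^2\le\|f\|^2\le2N^{2d}. \tag{3.1}$$

Let $\tilde P$ govern the continuous-time chain on $F$ with nearest-neighbor jump rates $q(a,b)=f(b)/(2Df(a))$, started from its reversible law $\pi=f^2/\|f\|^2$. This chain is regular at each $x\in\Gamma$, with drift 0. We run it up to time

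$$t_0=u\|f\|^2,\qquad u=(1+8\varepsilon)u_* .$$

**Lemma 3.2** ($x\in\Gamma$).

$$\tilde P\Big[\int_0^{t_0}\bar e_x(\bar X_s)\,ds\le(1-2\varepsilon)u\Big]\le e^{-c(\varepsilon)\beta}.$$

*Proof.* The Dirichlet form of the chain is $\tilde{\mathcal E}/\|f\|^2$, where

$$\tilde{\mathcal E}(h)=\frac1{2D}\sum_{\text{edges}}f(a)f(b)(h(a)-h(b))^2 .$$

We first prove a Poincaré inequality. Let $\mu$ be a positive unimodal probability on an interval of $n$ points. By Cauchy–Schwarz,

$$\operatorname{Var}_\mu(h)\le n\sum_j\mu((-\infty,j])\,\mu((j,\infty))\,(h(j+1)-h(j))^2 .$$

By unimodality, the product of the two masses is at most $n(\mu(j)\wedge\mu(j+1))$, hence at most $n\sqrt{\mu(j)\mu(j+1)}$. The measure $\pi$ is a product of such laws (in Case A, ignore one edge of each cycle). Tensorization of the variance gives, with $\bar h=\pi(h)$,

$$\sum_af(a)^2(h(a)-\bar h)^2\le C(\varepsilon)\ell^2\,\tilde{\mathcal E}(h). \tag{3.2}$$

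Since $f\ge c(\varepsilon)$ on $Q_x$, it follows that $\mathcal D_{Q_x}(h-\bar h)\le C(\varepsilon)\tilde{\mathcal E}(h)$.

Suppose that $\pi(h^2)=1$. Then Lemma 2.4, (3.2) and (3.1) give

$$\sum\bar e_x(h-\bar h)^2\le\frac{C(\varepsilon)}\beta\tilde{\mathcal E}(h),\qquad1-\bar h^2\le\frac{C(\varepsilon)}\beta\tilde{\mathcal E}(h).$$

As $h^2\ge(1-\varepsilon)\bar h^2-\varepsilon^{-1}(h-\bar h)^2$, there is $\lambda=c(\varepsilon)\beta$ such that, for all such $h$,

$$\tilde{\mathcal E}(h)+\lambda\sum\bar e_xh^2\ge(1-\varepsilon)\lambda .$$

Because $f=1$ on $B_x$, this says that $\lambda\bar e_x$ minus the generator has spectrum in $[(1-\varepsilon)\lambda/\|f\|^2,\infty)$, as an operator on $L^2(\pi)$. The Feynman–Kac formula yields

$$\tilde E\Big[\exp\Big\{-\lambda\int_0^{t_0}\bar e_x(\bar X_s)\,ds\Big\}\Big]\le e^{-(1-\varepsilon)\lambda u}.$$

Chebyshev's inequality completes the proof. ∎

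Let $\sigma$ be the first $n$ such that $X([0,n])$ seals every point of $\Gamma$.

**Proposition 3.3.** *There is $a\in F$ such that*

$$P_a^\Delta[\sigma\le N^{3d},\ X_\sigma\in F]\ge\exp\{-(1+C\varepsilon)u_*R^d\Delta/D\}. \tag{3.3}$$

*Proof.* Fix $x\in\Gamma$ and put $n=\lceil(1+2\varepsilon)u_*\kappa\rceil$. Suppose that fewer than $n$ excursions at $x$ are completed by time $t_0$. Then $\int_0^{t_0}e_x^0(\bar X_s)\,ds$ is at most the total contribution of the time before the first exit from $U_x$ and of the first $n$ excursions. By Lemma 2.3, this contribution is stochastically dominated by a sum of $n+1$ independent standard exponentials. It exceeds $(1+\varepsilon)n$ with probability at most $e^{-c(\varepsilon)\kappa}$.

On the other hand, $e_x^0\ge\kappa\bar e_x$ and $(1-2\varepsilon)u\kappa>(1+\varepsilon)n$. So Lemma 3.2 shows that $n$ excursions are completed by time $t_0$, except with $\tilde P$-probability $e^{-c(\varepsilon)\beta}$.

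By Lemma 2.2, the probability that these $n$ excursions fail to seal $x$ is at most twice the probability that $0$ is connected to distance $L$ in $\mathcal V_n$. Apply (2.2), (2.5) and Theorem 2.1(1) at level $(1+\varepsilon)u_*$. They bound this probability by $C(\varepsilon)\exp\{-L^{c_1}\}$.

Since $|\Gamma|\le C(\varepsilon)\ell^d$ and $\beta\gg\log\ell$, a union bound shows that all of $\Gamma$ is sealed by time $t_0$ with $\tilde P$-probability tending to 1. The expected number of jumps before $t_0$ is at most $t_0\le CN^{2d}$. Let $\mathcal G$ be the event that, up to time $t_0$, the path stays in $F$, makes at most $N^{3d}$ jumps and seals all of $\Gamma$. We have shown that $\tilde P[\mathcal G]\to1$.

By stationarity, the relative entropy of $\tilde P$ with respect to $P_\pi^\Delta$ on $[0,t_0]$ is

$$\mathcal H=t_0\sum_{a\in F}\pi(a)\sum_{b\sim a}\Big(q\log\frac qp-q+p\Big)(a,b).$$

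The terms $p-q$ contribute $\frac u{2D}\sum_{\text{edges}}(f(a)-f(b))^2$. In the logarithmic terms, pair $(a,b)$ with $(b,a)$, and note that $\pi(a)q(a,b)$ is symmetric. The terms $\log(f(b)/f(a))$ cancel, and what remains is

$$-\frac u{2D}\log(1-\Delta^2)\sum_{\text{vertical edges}}f(a)f(b)\le(1+o(1))\frac u{2D}\Delta^2\|f\|^2 .$$

So (3.1) gives $\mathcal H\le(1+C\varepsilon)u_*R^d\Delta/D$. The entropy inequality (see [2]) states that

$$P_\pi^\Delta[\mathcal G]\ge\tilde P[\mathcal G]\exp\{-(\mathcal H+e^{-1})/\tilde P[\mathcal G]\}.$$

Since $R^d\Delta\to\infty$, (3.3) holds for the initial law $\pi$, and hence for some starting point $a\in F$. ∎

*Proof of Theorem 3.1.* We claim that

$$P_0^\Delta[T\le N^{5d}]\ge\exp\{-(1+C\varepsilon)u_*N^d\Delta/D\}. \tag{3.4}$$

In Case A this follows from (3.3), since the law of $T$ does not depend on the starting point.

In Case B, cover $\mathbb T_N^d\times\{0\}$ by the $\lceil N/R\rceil^d\le(1+C\varepsilon)(N/R)^d$ translates $\Gamma+Rj$, with $j\in\{0,\dots,\lceil N/R\rceil-1\}^d\times\{0\}$. Order them, starting with $j=0$, so that successive indices are neighbors. For each $j$ in turn, force the walk along a shortest path to $a+Rj$, and then ask for the translate of the event in (3.3).

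The set $F$ contains $0$ and has diameter at most $CR$, so each forced path has at most $CR$ steps. Its probability is at least $e^{-CR}$, and $R\le\varepsilon^2R^d\Delta$ because $d\ge2$. The whole procedure takes at most $N^d(CR+N^{3d})\le N^{5d}$ steps. The strong Markov property now gives (3.4).

Finally, apply (3.4) on successive time intervals of length $N^{5d}$. By translation invariance, $E_0^\Delta[T]\le N^{5d}/P_0^\Delta[T\le N^{5d}]$. The factor $N^{5d}$ is $e^{o(N^d\Delta)}$ by (1.6). ∎

## 4. Lower bounds: Reduction to large deviations

Fix an integer $t\ge1$. All error terms in this section and the next are uniform in $t$. Let $\hat P$ govern the process that starts at $0$, has drift $\Delta$ until the first time $\zeta$ at which it reaches height $t+W$, and has drift 0 afterwards. Its first $t$ steps are those of the biased walk. It is regular at every $x$ with $|z(x)|\le t+4L$, and by recurrence it makes infinitely many excursions there. Let $\mathcal N_x$ be the number of excursions at $x$ before $\zeta$.

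Put

$$u_j=(1-j\varepsilon)u_*,\qquad n_-=\lfloor u_5\kappa\rfloor,\qquad n_+=\lfloor u_2\kappa\rfloor .$$

With $\mathcal V_n$ as in (2.2), call a sequence $(S_1,\dots,S_{n_+})$ *good* if the following two conditions hold.

- The set $\mathcal V_{n_+}\cap B_\infty(0,L)$ contains a connected set of diameter at least $L/5$.
- Any two connected subsets of $\mathcal V_{n_+}\cap B_\infty(0,2L)$ of diameter at least $L/5$ are connected in $\mathcal V_{n_-}$.

A site $x$ is *good* if $(S_1^x,\dots,S_{n_+}^x)$ is good, and *bad* otherwise.

Consider the grid

$$\mathbb G=\{x\in L\mathbb Z^D:0\le x_i<kW\text{ for }i\le d\}\subset E .$$

Sites of $\mathbb G$ are neighbors if they differ by $L$ in one coordinate, and $*$-neighbors if their sup-distance is $L$. These relations are taken in $\mathbb Z^D$, without periodic identification. Call $x\in\mathbb G$ *closed* if $X([0,t])$ meets $B_x$ and at least one of the following holds:

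$$0\in U_x,\qquad x\text{ is bad},\qquad\mathcal N_x>n_- .$$

All other sites are *open*. Closed sites satisfy $|z(x)|\le t+4L$.

Partition $\mathbb G$ into *cells*, namely its intersections with the boxes $(Wj+[0,W)^d)\times[iM,(i+1)M)$. Two cells are $*$-neighbors if their indices $(j,i)$ are at sup-distance 1. For an integer $c_2$ to be fixed below, let $\mathfrak F_t$ be the collection of sets $\mathcal C\subset\mathbb G$ such that:

- $|\mathcal C|=m$, and the boxes $Q_x$, $x\in\mathcal C$, are disjoint;
- $0\notin U_x$ and $|z(x)|\le t+4L$ for every $x\in\mathcal C$;
- $\mathcal C$ is contained in the union of a $*$-connected family of at most $c_2m$ cells.

**Theorem 4.1** ($d\ge2$, $t\ge1$).

$$P_0^\Delta[T\le t]\le t\,e^{o(N^d\Delta)}\max_{\mathcal C\in\mathfrak F_t}\hat P[\text{all sites of }\mathcal C\text{ are closed}]. \tag{4.1}$$

The proof rests on two geometric lemmas.

**Lemma 4.2.** *If $X([0,t])$ disconnects $E$, then no nearest-neighbor path of open sites of $\mathbb G$ joins a height below $-t-4L$ to a height above $t+4L$.*

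*Proof.* To each open $x$ we attach a connected set $A_x\subseteq B_\infty(x,L)$ that avoids $X([0,t])$. If $X([0,t])$ misses $B_x$, take $A_x=B_\infty(x,L)$.

Otherwise $0\notin U_x$, the site $x$ is good, and $\mathcal N_x\le n_-$. Let $s_x$ be the time at which the $n_+$th excursion at $x$ ends. Take for $A_x$ a connected subset of $B_\infty(x,L)$, of diameter at least $L/5$, that is not visited up to time $s_x$. It avoids $X([0,t])$, since all visits to $B_x$ up to time $t$ belong to the first $n_-$ excursions.

It suffices to connect $A_x$ to $A_{x'}$ outside $X([0,t])$ whenever $x$ and $x'$ are open neighbors. Both sets lie in $B_x\cap B_{x'}$, so this is clear if $X([0,t])$ misses one of these two boxes.

In the remaining case, assume by symmetry that $s_x\le s_{x'}$. Then $A_x$ and $A_{x'}$ are subsets of $B_\infty(x,2L)$, and neither is visited up to time $s_x$. Since $x$ is good, they are connected in $B_x$ by a path that avoids the first $n_-$ excursions at $x$. This path avoids $X([0,t])$. ∎

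**Lemma 4.3.** *If $X([0,t])$ disconnects $E$, then some $*$-connected set $\Sigma$ of closed sites meets every vertical line of $\mathbb G$.*

*Proof.* Let $I$ be the set of open sites joined by open paths to heights above $t+4L$. Let $J$ be the set of edges of $\mathbb G$ with exactly one endpoint in $I$. The other endpoint of such an edge is closed, so $J$ is finite. By Lemma 4.2, each vertical line contains an odd number of edges of $J$.

Link two edges of $J$ if they lie on a common elementary square, and let $J_1,\dots,J_r$ be the resulting connected classes. Every elementary square contains an even number of edges of $J$, all belonging to one class. The squares generate the cycles of $\mathbb G$ modulo 2, so every cycle contains an even number of edges of each $J_i$.

Choose $i$ such that a given vertical line contains an odd number of edges of $J_i$. Any other vertical line can be joined to this one far above and far below to form a cycle, so it also contains an odd number of edges of $J_i$. Take for $\Sigma$ the set of closed endpoints of the edges of $J_i$. ∎

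*Proof of Theorem 4.1.* Suppose that $X([0,t])$ disconnects $E$, and let $\Sigma$ be given by Lemma 4.3. The cells that meet $\Sigma$ form a $*$-connected family. We show that $\Sigma$ contains a member of $\mathfrak F_t$.

Suppose first that this family has at most $c_2m$ cells. For each $j\in\{0,\dots,k-1\}^d$, choose a site of $\Sigma$ on the vertical line through $Wj+(W/2,\dots,W/2)$. The corresponding boxes $Q_x$ lie in different columns, and none of the $U_x$ contains $0$. So these $m$ sites form a member of $\mathfrak F_t$.

If the family has more than $c_2m$ cells, take a $*$-connected subfamily of exactly $c_2m$ cells, and choose one site of $\Sigma$ in each. At most $C$ of these sites satisfy $0\in U_x$, and each of their boxes $Q_x$ meets at most $C$ of the others. With $c_2\ge2C+1$, a greedy selection leaves $m$ sites that form a member of $\mathfrak F_t$.

It remains to count. There are at most $Cmt$ cells that meet the heights $|z|\le t+4L$. By the standard bound on lattice animals, each belongs to at most $e^{Cm}$ $*$-connected families of at most $c_2m$ cells. Such a family contains at most $c_2mW^dM$ sites, among which $m$ can be chosen in at most $(ec_2W^dM)^m$ ways. By (2.3),

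$$|\mathfrak F_t|\le t\exp\{Cm\log\ell\}=t\,e^{o(N^d\Delta)} .$$

A union bound gives (4.1). ∎

## 5. The large deviations estimate

We now bound the probability on the right side of (4.1).

**Theorem 5.1** ($d\ge2$, $t\ge1$, $\mathcal C\in\mathfrak F_t$).

$$\hat P[\text{all sites of }\mathcal C\text{ are closed}]\le\exp\{-(1-13\varepsilon)u_*N^d\Delta/D\}. \tag{5.1}$$

We first draw the consequences. Theorems 4.1 and 5.1 give, for all real $t\ge1$,

$$P_0^\Delta[T\le t]\le t\exp\{-(1-14\varepsilon)u_*N^d\Delta/D\}. \tag{5.2}$$

*Proof of Theorem 1.1.* If no $c_0$ works, then (1.4) fails at every term of some sequence satisfying (1.6). Along this sequence, bound the lower tail of $T$ by (5.2), and the upper tail by Theorem 3.1 and Markov's inequality. If $\varepsilon$ is small enough in terms of $\eta$, each tail is eventually at most $\exp\{-3\eta N^d\Delta/4\}$. Since $N^d\Delta\to\infty$, this is a contradiction. ∎

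The proof of Theorem 5.1 uses one lemma for bad sites and one for sites with many excursions.

**Lemma 5.2** ($\mathcal C'\subseteq\mathcal C$).

$$\hat P[\text{all sites of }\mathcal C'\text{ are bad}]\le\exp\{-|\mathcal C'|L^{c_1}/2\}.$$

*Proof.* Consider the representation (2.2). By (2.5), outside an event of probability $C\exp\{-L^{c_1}\}$,

$$n_-\le\Pi(u_4)\qquad\text{and}\qquad\Pi(u_3)\le n_+\le\Pi(u_1).$$

In that case, inside $B$,

$$\mathcal V^{u_1}\subseteq\mathcal V_{n_+}\subseteq\mathcal V^{u_3}\qquad\text{and}\qquad\mathcal V^{u_4}\subseteq\mathcal V_{n_-} .$$

The sequence $(S_1,\dots,S_{n_+})$ is then good, provided that two statements of Theorem 2.1 hold: statement (2) with $r=L$, $u=u_1$, and statement (3) with $r=2L$, $u=u_3$, $v=u_4$. So the sequences that are not good have $\nu^{\otimes n_+}$-measure at most $C(\varepsilon)\exp\{-L^{c_1}\}$. Now apply Lemma 2.2. ∎

**Lemma 5.3** ($\mathcal C'\subseteq\mathcal C$). *Let $V=(1-4\varepsilon)\frac\beta D\sum_{x\in\mathcal C'}\bar e_x$. Then, uniformly in $\mathcal C$ and $\mathcal C'$,*

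$$E_0^\Delta\Big[\exp\int_0^\infty V(\bar X_s)\,ds\Big]\le e^{o(N^d\Delta)}.$$

*Proof.* Let $\mathcal L$ be the symmetric matrix on $E$ with entries $1/(2D)$ on horizontal edges, $\rho/(2D)$ on vertical edges, and $-1$ on the diagonal. The generator of $\bar X$ has entries $e^{\theta(z(w)-z(y))}\mathcal L(y,w)$. Hence

$$E_y^\Delta\Big[\bar X_s=w,\ \exp\int_0^sV(\bar X_r)\,dr\Big]=e^{\theta(z(w)-z(y))}\,e^{s(\mathcal L+V)}(y,w). \tag{5.3}$$

Each row of $-\mathcal L$ sums to $(1-\rho)/D\ge\Delta^2/(2D)$. So for square-summable $f$,

$$\langle f,-\mathcal Lf\rangle\ge\frac\rho{2D}\,\mathcal D_E(f).$$

The boxes $Q_x$, $x\in\mathcal C'$, are disjoint. Summing Lemma 2.4 over them gives

$$\langle f,Vf\rangle\le\frac{(1-4\varepsilon)(1+2\varepsilon)}{2D}\,\mathcal D_E(f)\le\frac{1-2\varepsilon}{2D}\,\mathcal D_E(f).$$

Subtracting, and using $\rho\to1$, we find that $-\mathcal L-V\ge\varepsilon\Delta^2/(2D)$ as a self-adjoint operator. Every entry of $e^{s(\mathcal L+V)}$ is therefore at most $\exp\{-s\varepsilon\Delta^2/(2D)\}$.

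By the strong Markov property, we may start the walk at a point $y$ in the support of $V$. By the definition of $\mathfrak F_t$, heights in this support differ by at most $c_2mM+8L$. Now use (5.3) in the identity

$$\exp\int_0^\infty V(\bar X_s)\,ds=1+\int_0^\infty V(\bar X_s)\exp\Big\{\int_0^sV(\bar X_r)\,dr\Big\}ds .$$

The expectation to be estimated is then at most

$$1+e^{\theta(c_2mM+8L)}\,\frac{2D}{\varepsilon\Delta^2}\sum_wV(w)\le1+e^{C(\varepsilon)m}\,m\beta\ell^2 .$$

By (2.3), the right side is $e^{o(N^d\Delta)}$. ∎

*Proof of Theorem 5.1.* If all sites of $\mathcal C$ are closed, then each of them is bad or satisfies $\mathcal N_x>n_-$. So there is a set $\mathcal C'\subseteq\mathcal C$ of one of the following two kinds:

(a) $|\mathcal C'|\ge\varepsilon m$, and all sites of $\mathcal C'$ are bad;

(b) $|\mathcal C'|\ge(1-\varepsilon)m$, and $\mathcal N_x>n_-$ for all $x\in\mathcal C'$.

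There are at most $2^m=e^{o(N^d\Delta)}$ choices of $\mathcal C'$, so we may fix it. By Lemma 5.2, event (a) has probability at most $\exp\{-\varepsilon mL^{c_1}/2\}$. This is negligible compared with the right side of (5.1), since $mL^{c_1}\gg N^d\Delta$.

For (b), list chronologically the first $n_-$ excursions at all sites of $\mathcal C'$. To an excursion at $x$ with drift $\delta$, attach the integral of $e_x^\delta(\bar X_s)$ over its duration. By Lemma 2.3, each of these variables is standard exponential conditionally on the past at the start of its excursion. They are therefore independent, and their sum $\Xi$ satisfies

$$\hat P\big[\Xi\le(1-\varepsilon)n_-|\mathcal C'|\big]\le\exp\{-\varepsilon^2n_-|\mathcal C'|/2\}.$$

This is negligible too, since $n_-\gg\beta$.

On event (b), all these excursions take place before $\zeta$ and have drift $\Delta$. By (2.4),

$$\Xi\le(1+o(1))\,\kappa\int_0^\zeta\sum_{x\in\mathcal C'}\bar e_x(\bar X_s)\,ds .$$

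If in addition $\Xi>(1-\varepsilon)n_-|\mathcal C'|$, then with $V$ as in Lemma 5.3,

$$\int_0^\zeta V(\bar X_s)\,ds\ge(1-o(1))(1-4\varepsilon)(1-\varepsilon)^2(1-5\varepsilon)\frac{u_*m\beta}D\ge(1-12\varepsilon)\frac{u_*N^d\Delta}D .$$

Up to time $\zeta$, the laws $\hat P$ and $P_0^\Delta$ agree. Lemma 5.3 and Chebyshev's inequality bound the probability of the last event by $\exp\{-(1-12\varepsilon-o(1))u_*N^d\Delta/D\}$. This proves (5.1). ∎

## 6. The limit law

We use a classical argument for rare events, showing that $T$ is asymptotically memoryless. Write $Z_n=z(X_n)$. Call $n$ a *cut time* if $Z_i<Z_n<Z_j$ whenever $0\le i<n<j$. Put $r=\lceil\ell^2N\rceil$ and $b=2r^2$, so that $b\le N^C$.

**Lemma 6.1.** *Uniformly in the integer $s\ge0$, the interval $[s,s+b]$ contains a cut time with $P_0^\Delta$-probability $1-o(1)$. Moreover, if $n\le n'$, $n$ is a cut time and $X([0,n'])$ disconnects $E$, then $X([0,n])$ or $X([n,n'])$ disconnects $E$.*

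*Proof.* The gambler's ruin formula gives $P_0^\Delta[Z_j>0\text{ for all }j\ge1]=\Delta/D$. Consider the $r$ times $n=s+(2i-1)r$, $1\le i\le r$, and the events

$$\{Z_{n-j}<Z_n<Z_{n+j}\text{ for }1\le j\le r\}.$$

These events are independent, and each has probability at least $(\Delta/D)^2$. So one of them occurs, except with probability $e^{-cN}$. By Hoeffding's inequality, the probability that one of them occurs at a time which is not a cut time is at most

$$2r\sum_{j>r}e^{-c\Delta^2j}\le N^Ce^{-cN}.$$

This proves the first claim.

For the second claim, note that the slice at height $Z_n$ contains a single visited point, and that the rest of this slice is connected. Suppose that neither piece of the path disconnects $E$. Then the slice can be reached from far below, without going above it, by a path avoiding $X([0,n])$. It can be reached from far above, without going below it, by a path avoiding $X([n,n'])$. Both paths avoid all of $X([0,n'])$, and they can be joined inside the slice. ∎

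*Proof of Theorem 1.2.* The asymptotics of $\log E_0^\Delta[T]$ follow from Theorem 3.1 and (5.2), as $\varepsilon$ is arbitrary.

Let $\Phi(s)=P_0^\Delta[T>s]$. By (5.2), $P_0^\Delta[T\le2b]\to0$. Suppose that $b\le s<T\le s+b$ and that $[s-b,s]$ contains a cut time. Then $X([s-b,s+b])$ disconnects $E$, by Lemma 6.1, and this has probability $P_0^\Delta[T\le2b]$. Hence

$$\sup_{s\ge0}\,\big(\Phi(s)-\Phi(s+b)\big)\to0. \tag{6.1}$$

For integers $s,t\ge0$, the Markov property and translation invariance give

$$\Phi(s)\Phi(t)=P_0^\Delta[T>s,\ X([s,s+t])\text{ does not disconnect }E]\ge\Phi(s+t). \tag{6.2}$$

On the event in (6.2), suppose in addition that $T>s+b$ and that $[s,s+b]$ contains a cut time. Then $T>s+t$, by Lemma 6.1. Together with (6.1), this shows that

$$\Phi(s+t)=\Phi(s)\Phi(t)+o(1)$$

uniformly in integers $s,t\ge0$. By (6.1), the same holds uniformly in real $s,t\ge0$.

Let $a$ be the least integer with $\Phi(a)\le e^{-1}$. Then $\Phi(a)\to e^{-1}$ by (6.1), and so $\Phi(qa)\to e^{-q}$ for every rational $q>0$. Thus $T/a$ converges in law to a standard exponential variable. By (6.2), $\Phi(ja)\le e^{-j}$ for all integers $j\ge1$. So $T/a$ is uniformly integrable, and $E_0^\Delta[T]/a\to1$. ∎

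## References

[1] A. Dembo and A.-S. Sznitman (2006). On the disconnection of a discrete cylinder by a random walk. *Probab. Theory Related Fields* **136** 321–340.

[2] J.-D. Deuschel and D. W. Stroock (1989). *Large Deviations.* Academic Press, Boston.

[3] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira (2023). Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

[4] G. F. Lawler (1991). *Intersections of Random Walks.* Birkhäuser, Boston.

[5] X. Li (2017). A lower bound for disconnection by simple random walk. *Ann. Probab.* **45** 879–931.

[6] X. Li, Y. Liu and Y. Wang (2024). Sharp asymptotics of disconnection time of large cylinders by simple and biased random walks. arXiv:2409.17900.

[7] V. Sidoravicius and A.-S. Sznitman (2009). Percolation for the vacant set of random interlacements. *Comm. Pure Appl. Math.* **62** 831–858.

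[8] A.-S. Sznitman (2009). Upper bound on the disconnection time of discrete cylinders and random interlacements. *Ann. Probab.* **37** 1715–1746.

[9] A.-S. Sznitman (2010). Vacant set of random interlacements and percolation. *Ann. of Math.* **171** 2039–2087.

[10] A.-S. Sznitman (2017). Disconnection, random walks, and random interlacements. *Probab. Theory Related Fields* **167** 1–44.

[11] Á. Timár (2013). Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* **141** 475–480.

[12] D. Windisch (2008). On the disconnection of a discrete cylinder by a biased random walk. *Ann. Appl. Probab.* **18** 1441–1490.
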